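\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\er}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\zet}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\haus}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\ff}{\varphi}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}

\title[Adjugate and derivative of the inverse]{On the adjugate and the derivative of the inverse in every dimension}
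\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a sense-preserving homeomorphism of a domain in $\rn$. Hencl, Kauranen and Mal\'y proved that $Df^{-1}(f(U))=\Adj Df(U)$ if $n=3$ and both $f$ and $f^{-1}$ are $BV$. We prove a form of this formula for all $n$ which needs no regularity of $f$. The inverse is locally $BV$ if and only if $f$ is a locally uniform limit of smooth mappings with adjugates bounded in $L^1_{\loc}$, and any such adjugates converge to $Df^{-1}(f(\cdot))$. For the distributional adjugate, which is defined by mollification, the formula holds for all $W^{1,p}$ homeomorphisms with $BV$ inverse exactly when $p\ge n-2$. In particular, for $n\ge4$ there is a bi-Sobolev homeomorphism for which the two sides are different measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge2$, be a domain and let $f\colon\Omega\to f(\Omega)\subset\rn$ be a homeomorphism. We ask when the derivative of $f^{-1}$ is a measure and how this measure can be computed from $f$. Both questions arise in nonlinear elasticity, where deformations have to be invertible and the energy depends on the minors of the gradient (see \cite{Ball}, \cite{CDL}). All our homeomorphisms are sense-preserving; the opposite case differs only by signs.

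In the plane, the inverse of a $BV$ homeomorphism is locally $BV$ by \cite{HKO} (see \cite{HK} for the Sobolev case). In $\rn$ the same is true for $f\in W^{1,n-1}_{\loc}$ by \cite{CHM}, and the total variation of $Df^{-1}$ is then the integral of $|\adj\nabla f|$, see \cite{DS}. Here $\adj A$ is the matrix of signed $(n-1)$-minors of $A$, so that $A\adj A=I\det A$. For less regular $f$, integrability of the pointwise adjugate is not enough \cite{H}. For $n=3$ and $f\in BV$, Hencl, Kauranen and Luisto \cite{HKL} characterized the $BV$ regularity of the inverse by means of a distributional adjugate and a condition on the Lebesgue area of images of planes.

A diffeomorphism satisfies
$$
\nabla f^{-1}(f(x))\det\nabla f(x)=\adj\nabla f(x).
$$
If $f^{-1}\in BV_{\loc}$, the counterpart of the left side is the matrix-valued Radon measure
$$
\mu_f(E)=Df^{-1}(f(E)),\qquad E\subset\subset\Omega\text{ Borel}.
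$$
On the right side one uses, as in \cite{HKM}, the \emph{distributional adjugate}
$$
\Adj Df=\lim_{\ep\to0}\adj\nabla f_\ep ,
$$
where $f_\ep$ are standard mollifications of $f$ and the limit, if it exists, is taken in distributions. The expected identity is $\Adj Df=\mu_f$, that is,
\begin{equation}\label{main}
Df^{-1}(f(U))=\Adj Df(U)\quad\text{for all open sets }U\subset\subset\Omega.
\end{equation}
Quittnerov\'a \cite{Q} obtained it for $n=2$ and for $f\in W^{1,n-1}$; see also \cite{DMSS} for the planar case. The closest result to ours is due to Hencl, Kauranen and Mal\'y.

\begin{thm}[\cite{HKM}]\label{t:HKM}
If $n=3$ and both $f$ and $f^{-1}$ are $BV$, then \eqref{main} holds.
\end{thm}

Our main goal is to remove both the restriction on the dimension and the assumption on $f$. For this we have to allow other approximations than $f_\ep$. We call a sequence $u^k\in C^\infty(\Omega,\rn)$ \emph{admissible} if $u^k\to f$ locally uniformly and $\adj\nabla u^k$ is bounded in $L^1_{\loc}(\Omega)$. The mappings $u^k$ need not be injective. The symbol $\wsto$ denotes convergence of measures tested by functions from $C_c(\Omega)$.

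\begin{thm}\label{t:main}
Let $n\ge2$, let $\Omega\subset\rn$ be a domain and let $f\colon\Omega\to f(\Omega)\subset\rn$ be any homeomorphism.

{\rm(a)} We have $f^{-1}\in BV_{\loc}(f(\Omega),\rn)$ if and only if there is an admissible sequence.

{\rm(b)} Every admissible sequence satisfies $\adj\nabla u^k\wsto Df^{-1}(f(\cdot))$.

{\rm(c)} If $f^{-1}\in BV_{\loc}$, there is an admissible sequence such that for all $i,j$
$$
|\adj_{ij}\nabla u^k|\wsto|D_j(f^{-1})_i|(f(\cdot)),\qquad |\det\nabla u^k|\wsto|f(\cdot)|,
$$
and also $|\partial_iu^k_j|\wsto|D_if_j|$ in case that $f\in BV_{\loc}$.
\end{thm}

Thus the adjugate extends uniquely from smooth mappings, along admissible sequences, to exactly those homeomorphisms whose inverse is locally $BV$, and \eqref{main} always holds for this extension. The entrywise variations in (c) cannot in general be replaced by the Euclidean one, see Remark \ref{r:euclid}.

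The mollifications need not form an admissible sequence, so it remains to decide when they give the same limit.

\begin{thm}\label{t:moll}
Let $n\ge3$ and let $f$ be a homeomorphism of a domain $\Omega\subset\rn$ with $f^{-1}\in BV_{\loc}$. Assume that

{\rm(a)} $f\in W^{1,n-2}_{\loc}$, or $n=3$ and $f\in BV_{\loc}$,

\noindent or that

{\rm(b)} $f\in W^{\frac{n-2}{n-1},\,n-1}_{\loc}$.

\noindent Then $\Adj Df$ exists and \eqref{main} holds.
\end{thm}

Part (a) contains Theorem \ref{t:HKM}. The space in (b) is the one found by Brezis and Nguyen \cite{BN} for determinants of order $n-1$. Below these thresholds the formula fails, even if both sides are measures.

\begin{thm}\label{t:example}
Let $n\ge3$, $0<s\le1$, $1\le p<\infty$ and $s\min\{p,n-1\}<n-2$. There is a homeomorphism $f$ of $\rn$, equal to the identity outside a bounded set, with $f\in W^{s,p}_{\loc}$ and $f^{-1}\in W^{1,1}_{\loc}$, which has the following property. For every standard mollifier, $\Adj Df$ exists and is a Radon measure, but $\Adj Df-\mu_f$ is a nonzero singular measure. The same holds with $C^{0,\alpha}_{\loc}$, $0<\alpha<\frac{n-2}{n-1}$, in place of $W^{s,p}_{\loc}$.
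\end{thm}

The choice $s=p=1$ shows that Theorem \ref{t:HKM} is false in every dimension $n\ge4$. Together, the last two theorems give the following range.

\begin{corollary}\label{cor}
Let $n\ge3$, $0<s\le1$ and $1\le p<\infty$. Consider the statement that \eqref{main} holds for all homeomorphisms $f\in W^{s,p}_{\loc}$ with $f^{-1}\in BV_{\loc}$. If $p\le n-1$ or $s=1$, it is true if and only if $sp\ge n-2$. If $p>n-1$, it is true for $s>\frac{n-2}{n-1}$ and false for $s<\frac{n-2}{n-1}$.
\end{corollary}

We do not decide the remaining case $s=\frac{n-2}{n-1}$, $p>n-1$, nor the H\"older exponent $\frac{n-2}{n-1}$.

The proofs of these results are completed in Section \ref{s:proofs}, and Section \ref{s:pre} contains preliminaries. From \cite{HKM} we take the idea of computing both sides of \eqref{main} through the degree of the mapping $(f_1,\dots,f_{n-1},x_n)$. In Section \ref{s:approx} we construct admissible sequences by counting intersections with a generic grid. This is in the spirit of the Federer--Fleming deformation theorem \cite[4.2.9]{Fe} and of White \cite{W}; for the related relaxation of the Jacobian see \cite{DeP}. In Section \ref{s:deg} we identify the limit of the adjugates. There we use a $BV$ bound for the degree as in \cite{CDL}, and we treat the mollification parameter as an additional variable as in \cite{BN} and \cite{GO}. Section \ref{s:block} prepares the counterexample, which is reminiscent of the dipole construction of \cite{BCL}.

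\section{Preliminaries}\label{s:pre}

We write $\D(\Omega)$ for the smooth functions with compact support in $\Omega$, and $h=f^{-1}$. Given $i,j$ and a mapping $u$ into $\rn$, we set
\begin{equation}\label{gu}
g_u(x)=\bigl(u_1(x),\dots,u_{j-1}(x),x_i,u_{j+1}(x),\dots,u_n(x)\bigr).
\end{equation}
For smooth $u$ we have $\adj_{ij}\nabla u=\det\nabla g_u$ and the Piola identity
\begin{equation}\label{piola}
\sum_i\partial_i\adj_{ij}\nabla u=0 .
\end{equation}

\subsection{Topological degree}
We use the standard properties of the Brouwer degree, see \cite{FG}. If $G$ is smooth near the closure of a bounded open set $U$ and $|G(\partial U)|=0$, then $\deg(G,U,\cdot)$ is integrable and
\begin{equation}\label{degformula}
\int_U\psi(G(x))\det\nabla G(x)\,dx=\int_{\rn}\psi(z)\deg(G,U,z)\,dz
\end{equation}
for bounded Borel $\psi$. We denote by $N(G,E,z)$ the number of points of $E\cap G^{-1}(z)$.

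If $G$ is continuous and $x$ is isolated in its fibre, the \emph{index} $\ind(G,x)$ is the degree at $G(x)$ on a small ball around $x$. Composition with a sense-preserving homeomorphism preserves the index, and a permutation of coordinates changes at most its sign. If $G(x',x'')=(x',w(x',x''))$, then
\begin{equation}\label{reduction}
\ind(G,p)=\ind(w(p',\cdot),p''),
\end{equation}
by the homotopy $(x',w(p'+\tau(x'-p'),x''))$ and the product formula.

By Hopf's theorem \cite[\S7]{Mi}, a continuous mapping $\mathbb S^{k-1}\to\er^k\setminus\{0\}$ of degree $\pm1$ is homotopic to a linear isometry. For $k=1$ this is obvious.

\subsection{Slicing of $BV$ functions}

\begin{lemma}\label{l:slice}
Let $V\subset\rn$ be open, let $v\in BV_{\loc}(V)$ be continuous and set $G(y)=(y_1,\dots,y_{j-1},v(y),y_{j+1},\dots,y_n)$. For a.e.\ $z$ the fibre $G^{-1}(z)$ is locally finite and all its points have index $\pm1$. For Borel $E\subset\subset V$ and $\psi\in C_c(V)$,
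$$
\int_{\rn}N(G,E,z)\,dz=|D_jv|(E),\qquad
\int_{\rn}\sum_{y\in G^{-1}(z)}\psi(y)\ind(G,y)\,dz=\langle D_jv,\psi\rangle .
$$
\end{lemma}

\begin{proof}
In dimension one the first identity is Banach's indicatrix theorem \cite[2.10.13]{Fe}. In general it follows by slicing $D_jv$ along lines \cite[Theorems 3.103 and 3.107]{AFP}. Hence a.e.\ fibre is locally finite. By \eqref{reduction}, an isolated point of a fibre has index $\pm1$ unless $v$ has there a strict local extremum along the line in the direction $e_j$. The images of such points lie on countably many continuous graphs, given by the maxima and minima of $v$ over segments with rational endpoints in the $j$-th coordinate. So they form a null set. In dimension one the second identity follows from $\int\deg(v,(a,b),z)\,dz=v(b)-v(a)$, and in general we slice again.
\end{proof}

If $h\in BV_{\loc}$ and $v=h_i$, then $g_f=G\circ f$. Therefore a.e.\ fibre of $g_f$ is locally finite, its points have index $\pm1$, and
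\begin{equation}\label{mult}
\begin{aligned}
\int_{\rn}N(g_f,E,z)\,dz&=|(\mu_f)_{ij}|(E),\\
\int_{\rn}\sum_{x\in g_f^{-1}(z)}\ff(x)\ind(g_f,x)\,dz&=\langle(\mu_f)_{ij},\ff\rangle,\qquad\ff\in C_c(\Omega).
\end{aligned}
\end{equation}

\subsection{Riemann sums}
For $v\in L^1(\rn)$ we have, as functions of $a$,
\begin{equation}\label{riemann}
\delta^n\sum_{k\in\zet^n}v(\delta(a+k))\to\int_{\rn}v\quad\text{in }L^1((0,1)^n)\text{ as }\delta\to0 .
\end{equation}
Indeed, this is clear for $v\in C_c(\rn)$, and the left side is a contraction from $L^1(\rn)$ to $L^1((0,1)^n)$.

\subsection{Mollification}
A \emph{standard mollifier} is a nonnegative radial function $\rho\in\D(B(0,1))$ with integral one. We put $\rho_\ep=\ep^{-n}\rho(\cdot/\ep)$ and $u_\ep=u*\rho_\ep$. Both $\nabla u_\ep$ and $\partial_\ep u_\ep$ are convolutions with kernels of mean zero. Hence, for $q>1$,
$$
\bigl(|\nabla u_\ep(x)|+|\partial_\ep u_\ep(x)|\bigr)^q\le C\ep^{-n-q}\int_{B(x,\ep)}|u(y)-u(x)|^q\,dy .
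$$
By Fubini's theorem we obtain Gagliardo's estimate: if $u\in W^{1-1/q,q}_{\loc}(\Omega)$, $U\subset\subset\Omega$ and $\ep_0$ is small, then
\begin{equation}\label{gagliardo}
\int_0^{\ep_0}\int_U\bigl(|\nabla u_\ep|+|\partial_\ep u_\ep|\bigr)^q\,dx\,d\ep<\infty .
\end{equation}

\section{From multiplicity to smooth approximation}\label{s:approx}

In this section $f\colon\Omega\to\rn$ is only assumed to be continuous. For nonempty sets $I,J\subset\{1,\dots,n\}$ of equal cardinality and a mapping $u$ we define
$$
G^{IJ}_u(x)=\bigl((x_l)_{l\notin I},\,(u_l(x))_{l\in J}\bigr)\in\rn .
$$
For smooth $u$, the Jacobian of $G^{IJ}_u$ is up to sign the minor $\det(\partial_iu_j)_{i\in I,\,j\in J}$.

\begin{definition}
We say that $(I,J)$ is a \emph{good pair} if the measure
$$
\nu_{IJ}(E)=\int_{\rn}N(G^{IJ}_f,E,z)\,dz
$$
is locally finite in $\Omega$ and, for a.e.\ $z$, all points of the fibre of $G^{IJ}_f$ over $z$ have index $\pm1$.
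\end{definition}

\begin{prop}\label{p:approx}
There are $u^k\in C^\infty(\rn,\rn)$ such that $u^k\to f$ locally uniformly in $\Omega$ and
$$
\limsup_{k\to\infty}\int_K|\det\nabla G^{IJ}_{u^k}|\,dx\le\nu_{IJ}(K)
$$
for every compact $K\subset\Omega$ and every good pair $(I,J)$.
\end{prop}

\begin{proof}
Let $\eta>0$ and consider finitely many compact sets $K_q$ and open sets $W_q$ with $K_q\subset W_q\subset\subset\Omega$. We find a smooth $u$ such that, for all $q$ and all good pairs,
\begin{equation}\label{claim}
|u-f|\le\eta\ \text{ on }K_q,\qquad\int_{K_q}|\det\nabla G^{IJ}_u|\,dx\le\nu_{IJ}(W_q)+\eta .
\end{equation}
This is enough. We enumerate all such couples $(K_q,W_q)$ made of finite unions of rational boxes, apply \eqref{claim} to the first $k$ of them with $\eta=1/k$, and use the outer regularity of $\nu_{IJ}$.

Choose an open set $W\subset\subset\Omega$ which contains all $\overline{W_q}$ and satisfies $\nu_{IJ}(\partial W)=0$ for all good pairs. After multiplying $f$ by a cut-off function equal to one near $\overline W$, we may regard it as an element of $C_c(\rn,\rn)$.

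{\sc Step 1:} \emph{Choice of grids.}
For $\delta>0$ and $a,b\in(0,1)^n$ put
$$
X_l=\delta(a_l+\zet),\qquad X'_l=\delta(b_l+\zet),\qquad Z_{IJ}=\prod_{l\notin I}X_l\times\prod_{l\in J}X'_l .
$$
For a good pair $(I,J)$, a \emph{node of type $(I,J)$} of a mapping $u$ is a point $x\in\overline W$ with $G^{IJ}_u(x)\in Z_{IJ}$. For each sufficiently small $\delta$ we can choose $(a,b)$ so that, for all good pairs, the nodes of $f$ have the following properties.
\begin{itemize}
\item[(i)] The number of nodes of type $(I,J)$ in $W_q$ is at most $\delta^{-n}(\nu_{IJ}(W_q)+\eta/2)$.
\item[(ii)] There are finitely many nodes of type $(I,J)$, they lie in $W$, and $G^{IJ}_f$ has index $\pm1$ at each of them.
\item[(iii)] If $p$ is a node of type $(I,J)$, then $p_l\notin X_l$ for $l\in I$ and $f_l(p)\notin X'_l$ for $l\notin J$.
\end{itemize}
Indeed, by \eqref{riemann} applied to $N(G^{IJ}_f,W_q,\cdot)$, property (i) holds for a set of $(a,b)$ of positive measure. Property (ii) holds for a.e.\ $(a,b)$. So does (iii), because the nodes of type $(I,J)$ do not depend on the parameters $a_l$, $l\in I$, and $b_l$, $l\notin J$, and these parameters only have to avoid finite sets.

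{\sc Step 2:} \emph{Smoothing without new nodes.}
Let $p$ be a node of type $(I,J)$. Choose an open cube $Q$ centred at $f(p)$, of side less than $\delta$, which meets only those hyperplanes $\{y_l=c\}$, $c\in X'_l$, that pass through $f(p)$. Choose a closed ball $B_p\subset W$ centred at $p$, with the analogous property for the grids $X_l$, such that $f(B_p)\subset Q$. We take the balls $B_p$ pairwise disjoint.

By (iii), a mapping of $B_p$ into $Q$ can have a node of type $(I',J')$ only if $I'\supset I$ and $J'\subset J$, which forces $(I',J')=(I,J)$. Such a node lies in the plane $P=\{x\colon x_l=p_l\text{ for }l\notin I\}$.

Write $f_J=(f_l)_{l\in J}$ and let $Q_J$ be the corresponding projection of $Q$. On the disc $P\cap B_p$ the mapping $f_J$ takes the value $f_J(p)$ only at $p$, and its index there is $\pm1$ by \eqref{reduction}. By Hopf's theorem, applied in $Q_J\setminus\{f_J(p)\}$, we can redefine $f_J$ in the interior of this disc so that it still maps into $Q_J$, takes the value $f_J(p)$ exactly at $p$, and is affine and injective on $P\cap\frac12B_p$. We extend it to $\frac12B_p$ as a function of $(x_l)_{l\in I}$ alone and keep the old values on $\partial B_p$. By Tietze's theorem we extend it to the rest of $B_p$ with values in $Q_J$. The other coordinates of $f$ are not changed.

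Doing this at all nodes, we obtain a continuous mapping $\tilde f$ with the same nodes as $f$. Let $F=\tilde f_\ep$. For small $\ep$, the mapping $G^{IJ}_F=G^{IJ}_{\tilde f}$ is affine and injective on $\frac14B_p$ for each node $p$ of type $(I,J)$. On the rest of $\overline W$ the values of $G^{IJ}_{\tilde f}$ have positive distance from $Z_{IJ}$. Hence, for small $\ep$, the smooth mapping $F$ has the same nodes as $f$, and $|F-f|\le C\delta$.

{\sc Step 3:} \emph{Concentration of the minors at the nodes.}
Let $0<\kappa<\delta/2$. Let $\beta\ge0$ be a smooth $\delta$-periodic function with mean value one, supported in the $\kappa$-neighbourhood of $\delta\zet$. For $0\le\lambda<1$ set
$$
\theta_\lambda(t)=\int_0^t\bigl((1-\lambda)\beta+\lambda\bigr).
$$
For $\lambda>0$ this is an increasing diffeomorphism of $\er$ which fixes the points of $\delta\zet$, so that $|\theta_\lambda(t)-t|\le\delta$. Define
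$$
S_l(x)=\delta a_l+\theta_\lambda(x_l-\delta a_l),\quad T_l(y)=\delta b_l+\theta_\lambda(y_l-\delta b_l),\quad u=T\circ F\circ S^{-1}.
$$
If $\delta$ is small, then $|u-f|\le\eta$, and the compact set $K_q'=\{x\colon\dist(x,K_q)\le\sqrt n\,\delta\}$, which contains $S^{-1}(K_q)$, lies in $W_q$.

Fix a good pair and a point $z^0\in Z_{IJ}$. Write $G=G^{IJ}_F$ and $\omega_\lambda(z)=\prod_{l=1}^n\theta_\lambda'(z_l-z^0_l)$. The matrices $\nabla S$ and $\nabla T$ are diagonal, and so
$$
|\det\nabla G^{IJ}_u|(S(x))\,\det\nabla S(x)=|\det\nabla G(x)|\,\omega_\lambda(G(x)).
$$
Consequently
\begin{equation}\label{conc}
\limsup_{\lambda\to0}\int_{K_q}|\det\nabla G^{IJ}_u|\,dx\le\int_{K_q'}|\det\nabla G|\,\omega_0(G)\,dx .
\end{equation}
The function $\omega_0$ is supported in the cubes of side $2\kappa$ centred at the points of $Z_{IJ}$, and it has integral $\delta^n$ over each of them. If $\kappa$ is small, compactness shows that the last integrand is supported in small neighbourhoods of the nodes of type $(I,J)$ lying in $K_q'$. On each such neighbourhood $G$ is injective and its image meets only one of the cubes. Thus each node contributes at most $\delta^n$. By (i), the right side of \eqref{conc} is at most $\nu_{IJ}(W_q)+\eta/2$, and \eqref{claim} holds for small $\lambda$.
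\end{proof}

\section{From adjugate to degree}\label{s:deg}

From now on $f$ is again a homeomorphism and $h=f^{-1}$.

\subsection{Admissible sequences}

\begin{prop}\label{p:limit}
If $u^k$ is an admissible sequence, then $h\in BV_{\loc}$ and $\adj\nabla u^k\wsto\mu_f$.
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that $\adj\nabla u^k\wsto\mu$. It suffices to show that $Dh$ is the image of $\mu$ under $f$. This is a local statement, so we fix open balls $B\subset\subset\Omega$ and $V\subset\subset f(B)$.

Since $h$ is injective, Fubini's theorem shows that for a.e.\ unit vector $v$ the set $\{(y,y')\in V\times V\colon v\cdot h(y)=v\cdot h(y')\}$ is null. Fix such a $v$. Then the image of the Lebesgue measure on $V$ under $v\cdot h$ has no atoms, and therefore
$$
\omega(\tau):=\sup_{t\in\er}\bigl|\{y\in V\colon|v\cdot h(y)-t|\le\tau\}\bigr|\to0\quad\text{as }\tau\to0 .
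$$
Let $(t_0,t_1)$ be the range of $v\cdot x$ on $B$. For $t\in(t_0,t_1)$ put
$$
B^t=B\cap\{v\cdot x>t\},\qquad d^t_k=\deg(u^k,B^t,\cdot),\qquad d^t=\chi_{\{v\cdot h>t\}} .
$$
By the uniform continuity of $h$ on $f(\overline B)$, there are $\tau_k\to0$ such that $|x-h(y)|\le\tau_k$ whenever $x\in\overline B$, $y\in V$ and $|f(x)-y|\le\max_{\overline B}|u^k-f|$. For large $k$ it follows that $u^k(\partial B)\cap V=\emptyset$. Using the linear homotopy between $u^k$ and $f$, we also get
\begin{equation}\label{agree}
d^t_k(y)=d^t(y)\qquad\text{if }y\in V\text{ and }|v\cdot h(y)-t|>\tau_k .
\end{equation}

Let $\psi\in\D(V)$. By \eqref{piola},
$$
\sum_i\partial_i\bigl(\psi(u^k)\adj_{ij}\nabla u^k\bigr)=(\partial_j\psi)(u^k)\det\nabla u^k .
$$
Hence \eqref{degformula} and the divergence theorem give
\begin{equation}\label{bvdeg}
\int_Vd^t_k\,\partial_j\psi\,dy=-\int_{B\cap\{v\cdot x=t\}}\psi(u^k)\sum_iv_i\adj_{ij}\nabla u^k\,d\haus^{n-1}.
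\end{equation}
In particular $|Dd^t_k|(V)\le Ca_k(t)$, where $a_k(t)$ is the integral of $|\adj\nabla u^k|$ over $B\cap\{v\cdot x=t\}$. By admissibility, $\int a_k\,dt\le C$.

If $k$ is large, then \eqref{agree} shows that $|d^t_k|\le1$ on at least half of $V$, for all $t$. The Sobolev--Poincar\'e inequality yields $\|d^t_k\|_{L^{n/(n-1)}(V)}\le C(1+a_k(t))$. By \eqref{agree} and H\"older's inequality,
$$
\int_{t_0}^{t_1}\|d^t_k-d^t\|_{L^1(V)}\,dt\le C\omega(\tau_k)^{1/n}\int_{t_0}^{t_1}(1+a_k(t))\,dt\to0 .
$$
We have $\int_{t_0}^{t_1}d^t\,dt=v\cdot h-t_0$ on $V$. Moreover, $\psi\circ u^k\to\psi\circ f$ uniformly on $B$, with supports in a fixed compact subset of $B$. Integrating \eqref{bvdeg} in $t$ and letting $k\to\infty$, we obtain
$$
\int_V(v\cdot h)\,\partial_j\psi\,dy=-\sum_iv_i\int_B\psi\circ f\,d\mu_{ij}.
$$
This holds for a.e.\ unit vector $v$, and by linearity for all $v$.
\end{proof}

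\subsection{Homotopies}
Let $n\ge3$. Fix $i,j$, a nonnegative $\ff\in\D(\Omega)$ and a smooth open set $U$ with $\supp\ff\subset U\subset\subset\Omega$. For $u$ continuous on $\overline U$, with $g_u$ as in \eqref{gu}, we define
$$
d_u(z,t)=\deg(g_u,\{\ff>t\},z),\qquad(z,t)\in\bigl(\rn\times(0,\infty)\bigr)\setminus\Gamma_u,
$$
where $\Gamma_u=(g_u,\ff)(\overline U)$. This function is locally constant. If $u$ is smooth, then $\Gamma_u$ is a null set in $\er^{n+1}$. By \eqref{degformula} and Fubini's theorem, $d_u$ is then integrable and, for bounded Borel $\psi$,
\begin{equation}\label{du}
\iint\psi\,d_u\,dz\,dt=\int_U\tilde\psi(g_u,\ff)\adj_{ij}\nabla u\,dx,\qquad\tilde\psi(z,t)=\int_0^t\psi(z,t')\,dt'.
\end{equation}

\begin{lemma}\label{l:homotopy}
Let $u^\tau(x)$ be smooth in $(x,\tau)\in\overline U\times[a,b]$. Then
$$
\|d_{u^b}-d_{u^a}\|_{L^1}\le C\|\nabla\ff\|_\infty\int_a^b\int_U|\partial_\tau u^\tau|\,|\nabla u^\tau|^{n-2}\,dx\,d\tau .
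$$
\end{lemma}

\begin{proof}
Let $\psi\in\D(\rn\times(0,\infty))$, $|\psi|\le1$, and $H(x,\tau)=(g_{u^\tau}(x),\ff(x))$. The form $\tilde\psi\,dz_1\wedge\dots\wedge dz_n$ has differential $\pm\psi\,dz_1\wedge\dots\wedge dz_n\wedge dt$, and its pull-back under $H$ vanishes near $\partial U\times[a,b]$. By \eqref{du} and Stokes' theorem,
$$
\Bigl|\iint\psi\,(d_{u^b}-d_{u^a})\,dz\,dt\Bigr|\le\int_a^b\int_U|\det\nabla H|\,dx\,d\tau .
$$
The components of $H$ are $x_i$, $\ff$ and $n-1$ components of $u^\tau$, and only the last ones depend on $\tau$. Hence $|\det\nabla H|\le C|\nabla\ff|\,|\partial_\tau u^\tau|\,|\nabla u^\tau|^{n-2}$.
\end{proof}

\begin{lemma}\label{l:cauchy}
Suppose that $h\in BV_{\loc}$ and that $d_{f_\ep}$ is Cauchy in $L^1$ as $\ep\to0$. Then $\int\ff\adj_{ij}\nabla f_\ep\,dx\to\langle(\mu_f)_{ij},\ff\rangle$.
\end{lemma}

\begin{proof}
For a.e.\ $z$ the set $\overline U\cap g_f^{-1}(z)$ is finite. Hence the compact set $\Gamma_f$ is null, and $d_f(z,t)$ is the sum of the indices of $g_f$ at those points of $g_f^{-1}(z)$ where $\ff>t$. By \eqref{mult}, $d_f$ is integrable and $\iint d_f=\langle(\mu_f)_{ij},\ff\rangle$. The degree is stable under uniform convergence, so $d_{f_\ep}\to d_f$ pointwise outside $\Gamma_f$. By the assumption, this convergence also holds in $L^1$. It remains to use \eqref{du} with $\psi=1$.
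\end{proof}

\section{Adjugate created by mollification}\label{s:block}

In this section $n\ge3$ and $m=n-2$. We write $x=(\xi,r,t)$ with $\xi\in\er^m$, $r=x_{n-1}$ and $t=x_n$. Our aim is to construct diffeomorphisms with bounded adjugate whose mollifications, at one prescribed scale, have an adjugate with a large first moment. The construction does not depend on the mollifier $\rho$, although the constants do.

\subsection{A mapping of rank one}
Fix numbers $-\frac12=t_0<t_1<\dots<t_n=\frac12$. For $l=1,\dots,n-1$ choose $c_l\in C^\infty(\er)$ with $c_l=0$ on $(-\infty,t_l]$ and $c_l'>0$ on $(t_l,\infty)$. Choose also a nonnegative function $\chi_l\in\D((-1,1)\times(-1,t_{l+1}))$ of the variables $(r,t)$ such that
$$
\partial_t\chi_l>-1,\qquad t_0+\chi_l(0,t_0)>t_l .
$$
Note that $t<t_{l+1}$ implies $t+\chi_l(r,t)<t_{l+1}$.

Let $q_1,\dots,q_{n-1}$ be affinely independent points of the open unit ball in $\er^m$. Let $b\in\D(\er^m)$ be radially nonincreasing with $b(0)=1$, and such that the functions $b(\cdot-q_l)$ have disjoint supports in that ball. Set
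$$
\begin{gathered}
\gamma(t)=(c_1(t),\dots,c_{n-1}(t),t),\qquad\zeta(x)=\sum_{l=1}^{n-1}\chi_l(r,t)\,b(\xi-q_l),\\
Y(x)=\gamma(t+\zeta(x)),\qquad\Psi(x)=Y(x)-\gamma(t).
\end{gathered}
$$
The functions $\zeta$ and $\Psi$ are supported in $\{|\xi|<1,\ |r|<1,\ |t|<1\}$. The matrix $\nabla Y$ has rank one, so $\adj\nabla Y=0$. For $\lambda>0$ and $\tau\ge0$ we define
$$
Y^{\tau,\lambda}(x)=\int Y(\xi-\lambda\xi',r-\tau r',t-\tau t')\,\rho(\xi',r',t')\,d\xi'\,dr'\,dt'
$$
and
$$
\Theta_j(\lambda)=\int_{\rn}r\,\adj_{nj}\nabla Y^{0,\lambda}\,dx,\qquad j=1,\dots,n .
$$
Let $A$ be the $n\times n$ matrix with $A_{n-1,n}=1$, $A_{n,n-1}=-1$ and all other entries zero.

\begin{lemma}\label{l:bubble}
The function $\Theta$ is continuous and $|\Theta(\lambda)|\le C\min\{\lambda,1/\lambda\}$. Let $0<\delta,\tau\le1$, and let $E$ be the adjugate of the gradient of the convolution of $Y(\xi/\delta,r,t)$ with $\rho_\tau$. Then $E$ is supported in $\{|\xi|\le\delta+\tau,\ |r|\le2,\ |t|\le2\}$ and
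$$
\int|E|\le C,\qquad\int E=0,\qquad\int x_lE_{ij}\,dx=A_{li}\Theta_j(\tau/\delta)+O(\delta).
$$
\end{lemma}

\begin{proof}
For $0\le\tau\le\min\{1,\lambda\}$ put $E^{\tau,\lambda}=\adj\nabla Y^{\tau,\lambda}$. This matrix vanishes outside $\{|\xi|\le1+\lambda,\ |r|\le2,\ |t|\le2\}$, because there $Y^{\tau,\lambda}$ depends only on $t$. We claim that
\begin{equation}\label{rows}
\begin{aligned}
\|E^{\tau,\lambda}_{ij}\|_1&\le C&&\text{for }i\le m,\\
\|E^{\tau,\lambda}_{ij}\|_1&\le C\min\{\lambda,1/\lambda\},\quad\|E^{\tau,\lambda}_{ij}-E^{0,\lambda}_{ij}\|_1\le C\tau/\lambda&&\text{for }i>m.
\end{aligned}
\end{equation}
If $\lambda\le1$, this follows from $\adj\nabla Y=0$ and the estimates $|\nabla Y^{\tau,\lambda}-\nabla Y|\le C\lambda$ and $|\nabla Y^{\tau,\lambda}-\nabla Y^{0,\lambda}|\le C\tau$ on the above set.

Let $\lambda\ge1$. We place the $\xi$-derivatives on the kernel and the other derivatives on $Y=\gamma+\Psi$, and use that $\Psi$ has compact support. We see that the $\xi$-columns of $\nabla Y^{\tau,\lambda}$ are $O(\lambda^{-m-1})$, the $r$-column is $O(\lambda^{-m})$ and the $t$-column is $O(1)$. The same bounds hold for their derivatives in $\tau$. The support of $E^{\tau,\lambda}$ has measure $O(\lambda^m)$. The minor $E^{\tau,\lambda}_{ij}$ contains the $r$-column if $i\le m$, and it contains a $\xi$-column if $i>m$. This proves \eqref{rows}, and with it the bound on $\Theta$. The continuity of $\Theta$ is clear.

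Now let $\lambda=\tau/\delta$. The convolution in the statement equals $Y^{\tau,\lambda}(\xi/\delta,r,t)$, which gives the assertion on the support. After rescaling the variable $\xi$, the measure $E_{ij}\,dx$ becomes $\delta E^{\tau,\lambda}_{ij}\,dx$ for $i\le m$ and $E^{\tau,\lambda}_{ij}\,dx$ for $i>m$. By \eqref{rows},
$$
\|E\|_1\le C,\qquad\|E_{ij}\|_1\le C\delta\ \text{ for }i\le m,\qquad\int rE_{nj}\,dx=\Theta_j(\lambda)+O(\delta).
$$
Testing \eqref{piola} with $x_i$ and with $x_ix_l$, we find that $\int E=0$ and that $\int x_lE_{ij}\,dx$ is antisymmetric in $(l,i)$. The formula for the first moments follows.
\end{proof}

\begin{lemma}\label{l:nonzero}
We have $\int_0^\infty\Theta_n(\lambda)\,\frac{d\lambda}{\lambda}\ne0$.
\end{lemma}

\begin{proof}
Write $\rho(x)=\rho_0(|x|^2)$. The function
$$
\bar\rho(\xi)=\iint\rho(\xi,r,t)\,dr\,dt=\pi\int_{|\xi|^2}^\infty\rho_0
$$
is radially nonincreasing. For $l\le n-1$ we have $Y^{0,\lambda}_l=c_l(t)+B_l$, where $B_l$ is the convolution of $\Psi_l$ with $\bar\rho_\lambda=\lambda^{-m}\bar\rho(\cdot/\lambda)$ in the variable $\xi$. Integration by parts in $(\xi,r)$ gives
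$$
\Theta_n(\lambda)=\pm\iint V\,dr\,dt,\qquad V=\int_{\er^m}B_1\det\nabla_\xi(B_2,\dots,B_{n-1})\,d\xi,
$$
with a sign depending only on $n$. Since $V$ is continuous in $(r,t,\lambda)$, it suffices to show that it does not change sign and is not identically zero.

Fix $(r,t,\lambda)$. We have $B_l=\sum_\nu B_l^\nu$, where $B_l^\nu$ is the convolution of $\bar\rho_\lambda$ with the function
$$
\xi\mapsto c_l\bigl(t+\chi_\nu(r,t)\,b(\xi-q_\nu)\bigr)-c_l(t).
$$
This function is radially nonincreasing about $q_\nu$. So is $B^\nu_l$, as one sees by writing both factors as superpositions of characteristic functions of balls. Moreover, $B^\nu_l=0$ for $l>\nu$, because where $\chi_\nu\ne0$ both arguments of $c_l$ are less than $t_{\nu+1}\le t_l$.

Expand $V$ into terms involving $B_1^{\nu_1},\dots,B_{n-1}^{\nu_{n-1}}$ with $\nu_l\ge l$. If two of the indices $\nu_l$ coincide, then the points $q_{\nu_l}$ lie in a hyperplane of $\er^m$. Reflection in this hyperplane preserves the functions and changes the sign of the determinant, so the term vanishes. Only the term with $\nu_l=l$ for all $l$ remains.

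Write $\nabla_\xi B^l_l=\omega_l(\xi)(q_l-\xi)$, where $\omega_l\ge0$ is radial about $q_l$. The function $\Lambda(\xi)=\det(q_2-\xi,\dots,q_{n-1}-\xi)$ is affine and vanishes exactly on the hyperplane through $q_2,\dots,q_{n-1}$. Let $\xi\mapsto\xi^*$ be the reflection in this hyperplane, and let $H$ be the open half-space bounded by it which contains $q_1$. Then
$$
V=\int_H\bigl(B^1_1(\xi)-B^1_1(\xi^*)\bigr)\,\omega_2\cdots\omega_{n-1}\,\Lambda\,d\xi .
$$
On $H$ we have $|\xi-q_1|<|\xi^*-q_1|$. Hence the integrand is zero or has the sign of $\Lambda(q_1)$.

Finally, let $(r,t)=(0,t_0)$. Since $c_l(t_0+\chi_l(0,t_0))>0=c_l(t_0)$, the functions $\lambda^mB^l_l(q_l+\lambda\,\cdot)$ converge in $C^1$ to positive multiples of $\bar\rho$ as $\lambda\to\infty$. Choose $R>0$ at which the radial derivative of $\bar\rho$ is negative. For large $\lambda$ the radial profiles of all $B^l_l$ have negative derivative on $[\lambda R-3,\lambda R+3]$. Then the integrand is nonzero at the points $\xi\in H$ with $|\xi|=\lambda R$, and thus $V\ne0$.
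\end{proof}

\subsection{A diffeomorphism of a cube}\label{ss:cube}
We fix $L>5$ and diffeomorphisms $\Phi_\kappa$ of $\rn$, $0<\kappa\le1$, which have uniformly bounded gradients, are equal to the identity outside $[2-L,L-2]^n$, and satisfy
$$
\Phi_\kappa(x)=\gamma(t)+\kappa(\xi,r,0)\qquad\text{on }[-3,3]^n .
$$
To construct them, write $x'=(\xi,r)$ and take a smooth nonincreasing function $\omega$ on $[0,\infty)$ which equals $1$ on $[0,3n]$ and vanishes for large arguments. First apply the diffeomorphism
$$
(x',t)\mapsto\Bigl(\bigl(1-(1-\kappa)\,\omega(|x'|)\,\omega(|t|)\bigr)x',\,t\Bigr).
$$
Then apply the time-one flow of the field $(c_1(t),\dots,c_{n-1}(t),0)$ multiplied by a cut-off function equal to one on a large ball.

Let $M\in\mathbb N$, $0<\delta\le1/(8M)$ and $\kappa=\delta^n$. Let $\mathcal Z\subset[-\frac12,\frac12]^m$ be a cubic array of $M^m$ points with spacing $1/M$. The mapping
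$$
w(x)=\Bigl(\xi,\ r,\ t+\sum_{z\in\mathcal Z}\zeta\Bigl(\frac{\xi-z}{\delta},r,t\Bigr)\Bigr)
$$
is a diffeomorphism, because the summands have disjoint supports and $\partial_t\zeta>-1$. It is the identity outside $[-1,1]^n$. We define the diffeomorphism
$$
\phi=\Phi_\kappa\circ w=\Phi_\kappa+\Sigma,\qquad\Sigma(x)=\sum_{z\in\mathcal Z}\Psi\Bigl(\frac{\xi-z}{\delta},r,t\Bigr).
$$
With constants independent of $M$ and $\delta$ we have
\begin{equation}\label{block}
|\Sigma|\le C,\quad|\nabla\Sigma|\le C/\delta,\quad|\supp\Sigma|\le C(M\delta)^m,\quad|\adj\nabla\phi|\le C .
\end{equation}
Only the last estimate needs a comment. Outside $[-1,1]^n$ we have $\phi=\Phi_\kappa$. In $[-3,3]^n$ the matrix $\nabla\phi$ differs by $O(\kappa)$ from $\nabla(\gamma+\Sigma)$, which has rank one and norm $O(1/\delta)$. Hence its adjugate is $O(\kappa\delta^{2-n})$ there.

\begin{lemma}\label{l:block}
Let $0<\tau,\ell\le1$, $a\in\rn$, $\ff\in\D(\rn)$ and $R=\adj\nabla\phi_\tau-\adj\nabla\phi$. Then
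$$
\int R_{ij}(x)\,\ff(a+\ell x)\,dx=\ell M^m\,\Theta_j(\tau/\delta)\sum_lA_{li}\,\partial_l\ff(a)+O\bigl(1+\ell M^m(\ell+M\delta)\bigr),
$$
where the constant is independent of $M,\delta,\tau,\ell$ and $a$.
\end{lemma}

\begin{proof}
The matrix $R$ is supported in $[1-L,L-1]^n$.

Suppose first that $\tau\le1/(4M)$. Outside $[-2,2]^n$ we have $\phi_\tau=(\Phi_\kappa)_\tau$, so $R$ is bounded there. In $[-2,2]^n$ the matrix $\adj\nabla\phi_\tau$ differs by $O(\kappa\delta^{2-n})$ from $\adj\nabla(\gamma+\Sigma)_\tau$. The mollified summands of $\Sigma$ have disjoint supports, and so the last matrix equals $\sum_zE(\xi-z,r,t)$, with $E$ as in Lemma \ref{l:bubble}. Thus $R$ differs from this sum by a bounded function. By Lemma \ref{l:bubble} and Taylor's formula at $a$,
$$
\int E_{ij}(\xi-z,r,t)\,\ff(a+\ell x)\,dx=\ell\,\Theta_j(\tau/\delta)\sum_lA_{li}\,\partial_l\ff(a)+O(\ell\delta+\ell^2).
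$$
Summing over $z$ we obtain the assertion.

Now let $\tau>1/(4M)$. Then $|\Theta(\tau/\delta)|\le CM\delta$, so the main term is absorbed by the error term. A ball of radius $\tau$ meets the supports of at most $C(M\tau)^m$ summands of $\Sigma$. Hence the mean value of $|\Sigma|$ over it is at most $C(M\delta)^m$, and
$$
|\nabla_\xi\Sigma_\tau|\le C\tau^{-1}(M\delta)^m\le CM\cdot M\delta,\qquad|\partial_r\Sigma_\tau|+|\partial_t\Sigma_\tau|\le C .
$$
Each minor contains at most $m$ of the $\xi$-columns, and therefore $|R|\le C(1+M^m\cdot M\delta)$. By \eqref{piola} we have $\int R=0$. We may thus replace $\ff(a+\ell x)$ by $\ff(a+\ell x)-\ff(a)=O(\ell)$, and the assertion follows.
\end{proof}

\section{The proof of the main results}\label{s:proofs}

\subsection{Arbitrary homeomorphisms}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:limit} gives (b) and the ``if'' part of (a). Assume now that $h\in BV_{\loc}$. The following pairs $(I,J)$ are good.
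\begin{itemize}
\item Let $I$ and $J$ be the complements of $\{i\}$ and $\{j\}$. Then $G^{IJ}_f$ is $g_f$ up to a permutation of coordinates, and $\nu_{IJ}=|(\mu_f)_{ij}|$ by \eqref{mult}.
\item Let $I=J=\{1,\dots,n\}$. Then $G^{IJ}_f=f$ and $\nu_{IJ}=|f(\cdot)|$.
\item Let $I=\{i\}$, $J=\{j\}$ and $f\in BV_{\loc}$. Then $\nu_{IJ}=|D_if_j|$ by Lemma \ref{l:slice}.
\end{itemize}
In particular, the sequence $u^k$ from Proposition \ref{p:approx} is admissible, which completes (a).

For each of these pairs and each open $U\subset\Omega$ we also have
$$
\liminf_{k\to\infty}\int_U|\det\nabla G^{IJ}_{u^k}|\,dx\ge\nu_{IJ}(U).
$$
In the first case this follows from (b), and in the third case from $u^k\to f$ in distributions. In the second case, the stability of the degree shows that every compact subset of $f(U)$ is contained in $u^k(U)$ for large $k$, and we use the area formula. Together with the upper bound on compact sets from Proposition \ref{p:approx}, this gives $|\det\nabla G^{IJ}_{u^k}|\wsto\nu_{IJ}$, which is (c).
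\end{proof}

\begin{remark}\label{r:euclid}
For odd $n\ge5$, it may happen that no admissible sequence satisfies $|\adj\nabla u^k|\wsto|\mu_f|$ with the Euclidean norm of matrices. Hencl and Vejnar \cite{HV} constructed, for $n\ge4$, a $W^{1,1}$ homeomorphism $h$ of a cube whose Jacobian takes both signs on sets of positive measure. We may assume that it is sense-preserving, and put $f=h^{-1}$. For odd $n$ every adjugate matrix has nonnegative determinant, since $\det\adj X=(\det X)^{n-1}$. If the above convergence held, Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} would give $\det(d\mu_f/d|\mu_f|)\ge0$ at $|\mu_f|$-a.e.\ point. This contradicts the choice of $h$.
\end{remark}

\begin{remark}
For $n=3$, Theorem \ref{t:main}(c) controls the minors of all orders. Hence a homeomorphism in $\er^3$ is locally bi-$BV$ if and only if it is a locally uniform limit of smooth mappings whose graphs have locally bounded three-dimensional measure. For the graphs of planar $BV$ homeomorphisms see \cite{DMSS}.
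\end{remark}

\subsection{Formula \eqref{main} for mollifications}

\begin{proof}[Proof of Theorem \ref{t:moll}]
Every test function is a difference of nonnegative ones, so it suffices to verify the assumption of Lemma \ref{l:cauchy}. Let $0<\ep'<\ep$. In case (a) the gradients $\nabla f_\ep$ are bounded in $L^{n-2}(U)$. Lemma \ref{l:homotopy} for $u^\tau=(1-\tau)f_{\ep'}+\tau f_\ep$ gives
$$
\|d_{f_\ep}-d_{f_{\ep'}}\|_{L^1}\le C\sup_U|f_\ep-f_{\ep'}|,
$$
which tends to zero as $\ep\to0$ because $f$ is continuous. In case (b) we apply Lemma \ref{l:homotopy} to $u^\tau=f_\tau$ and obtain
$$
\|d_{f_\ep}-d_{f_{\ep'}}\|_{L^1}\le C\int_0^\ep\int_U\bigl(|\nabla f_\tau|+|\partial_\tau f_\tau|\bigr)^{n-1}\,dx\,d\tau .
$$
This tends to zero by \eqref{gagliardo} with $q=n-1$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{t:example}]
We use the notation of Section \ref{s:block}. The number
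\begin{equation}\label{exponent}
e(\alpha)=\alpha-s+\frac{m-(m+1)\alpha}{p}
\end{equation}
equals $(m-sp)/p$ for $\alpha=0$ and $\frac m{m+1}-s$ for $\alpha=\frac m{m+1}$. By the assumption, one of these two values is positive. So we can fix $\alpha\in(0,\frac m{m+1})$ with $e(\alpha)>0$. For the H\"older statement we take the given $\alpha$ instead.

{\sc Step 1:} \emph{Construction.}
For $k\ge k_0$, where $k_0$ is large, put
$$
\ep_k=\exp(-\sqrt k),\qquad w_k=\sqrt{k+1}-\sqrt k,\qquad\ell_k=\frac1{2L\lceil\ep_k^{-\alpha}\rceil},\qquad\delta_k=\frac{\ep_k}{\ell_k}.
$$
Any positive power of $\ep_k$ decays faster than all negative powers of $k$. Let $\theta_k$ be the least integer multiple of $2L\ell_k$ which is at least $k^{-2}$, and let $M_k=\lceil(w_k/(\theta_k\ell_k))^{1/m}\rceil$. Then $\theta_k\simeq k^{-2}$, $M_k^m\simeq k^{3/2}\ep_k^{-\alpha}$ and
\begin{equation}\label{param}
\theta_k\ell_kM_k^m=w_k\bigl(1+O(1/M_k)\bigr),\qquad(M_k\delta_k)^m\simeq k^{3/2}\ep_k^{\,m-(m+1)\alpha}.
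\end{equation}
In particular $M_k\delta_k\le1/8$ if $k_0$ is large. Let $\phi^k$ be the diffeomorphism of Subsection \ref{ss:cube} with parameters $M_k$ and $\delta_k$.

Set $\beta_k=\sum_{l\ge k}\theta_l\simeq1/k$. The slabs $S_k=(\beta_{k+1},\beta_k)\times(0,1)^{n-1}$ accumulate at the face $F=\{0\}\times[0,1]^{n-1}$. We tile $S_k$ by $\theta_k(2L\ell_k)^{-n}$ cubes of the form $a+\ell_k(-L,L)^n$. On each of them we define
$$
f(x)=a+\ell_k\,\phi^k\Bigl(\frac{x-a}{\ell_k}\Bigr),
$$
and we put $f(x)=x$ elsewhere. Each cube is mapped onto itself and $\ell_k\to0$. Hence $f$ is a sense-preserving homeomorphism of $\rn$, and it is a diffeomorphism outside $F$. Write $f=\id+\sum_kv^k$ with $v^k\in\D(S_k,\rn)$.

{\sc Step 2:} \emph{Regularity.}
By \eqref{block}, the pointwise adjugate $\adj\nabla f$ is bounded. Therefore
$$
\int_{S_k}|\nabla h|\,dy=\int_{S_k}|\adj\nabla f|\,dx\le C\theta_k .
$$
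Thus $h-\id$ is the sum of a series of test functions which converges in $W^{1,1}$. It follows that $h\in W^{1,1}_{\loc}$ and $\mu_f=\adj\nabla f\,dx$.

According to $\phi-\id=(\Phi_\kappa-\id)+\Sigma$, we split $v^k=\hat v^k+\tilde v^k$. The $\hat v^k$ have disjoint supports and uniformly bounded gradients, so their sum is Lipschitz. By \eqref{block},
$$
|\tilde v^k|\le C\ell_k,\qquad|\nabla\tilde v^k|\le C\ell_k/\ep_k,\qquad|\supp\tilde v^k|\le C(M_k\delta_k)^m .
$$
The $\alpha$-H\"older seminorm of $\tilde v^k$ is at most $C\ell_k\ep_k^{-\alpha}\le C$. Since the supports are disjoint, $f\in C^{0,\alpha}_{\loc}$. Interpolation between $L^p$ and $W^{1,p}$, together with \eqref{param} and \eqref{exponent}, gives
$$
\|\tilde v^k\|_{W^{s,p}}\le C\ell_k\,\ep_k^{-s}(M_k\delta_k)^{m/p}\le Ck^{3/2}\ep_k^{\,e(\alpha)}.
$$
This is summable when $e(\alpha)>0$, and then $f\in W^{s,p}_{\loc}$.

{\sc Step 3:} \emph{The limit of the adjugates.}
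Fix $\ff\in\D(\rn)$ and $i,j$. Put
$$
T_k(\ep)=\int\ff\,\bigl(\adj_{ij}\nabla(\id+v^k)_\ep-\adj_{ij}\nabla(\id+v^k)\bigr)\,dx .
$$
If $\ell_k\ge\ep$, the support of $(v^k)_\ep$ keeps distance at least $\ell_k$ from the boundaries of the cubes of $S_k$. So it does not overlap with the mollifications of the other summands, and different cubes do not interact. The sum of the $v^k$ with $\ell_k<\ep$ is bounded by $C\ep$. Its mollification therefore has bounded gradient, and the measure of its support tends to zero with $\ep$. Hence
\begin{equation}\label{split}
\int\ff\,(\adj_{ij}\nabla f_\ep-\adj_{ij}\nabla f)\,dx=\sum_{\{k\colon\ell_k\ge\ep\}}T_k(\ep)+o(1).
\end{equation}

Define distributions $\pi_i$ by
$$
\langle\pi_i,\ff\rangle=(2L)^{-n}\sum_lA_{li}\int_F\partial_l\ff\,d\haus^{n-1}.
$$
For $\ell_k\ge\ep$ we apply Lemma \ref{l:block} in each cube of $S_k$ with $\tau=\ep/\ell_k$, so that $\tau/\delta_k=\ep/\ep_k$. We multiply by $\ell_k^n$ and sum over the cubes. The average of $\nabla\ff(a)$ over their centres differs from $\int_F\nabla\ff\,d\haus^{n-1}$ by $O(\beta_k)$. Using \eqref{param} we obtain
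$$
T_k(\ep)=w_k\,\Theta_j(\ep/\ep_k)\,\langle\pi_i,\ff\rangle+r_k(\ep),
$$
where
$$
|r_k(\ep)|\le C\Bigl(\theta_k+w_k\Bigl(\ell_k+M_k\delta_k+\frac1{M_k}+\beta_k\Bigr)\Bigr)\le Ck^{-3/2}.
$$
For fixed $k$ both $T_k(\ep)$ and $\Theta_j(\ep/\ep_k)$ tend to zero as $\ep\to0$, and hence so does $r_k(\ep)$. By dominated convergence, the contribution of the $r_k(\ep)$ to \eqref{split} tends to zero. If $\ell_k<\ep$, then $|\Theta(\ep/\ep_k)|\le C\delta_k$, and $\sum\delta_k<\infty$. So the right side of \eqref{split} equals
$$
\langle\pi_i,\ff\rangle\sum_{k\ge k_0}\bigl(\sqrt{k+1}-\sqrt k\bigr)\,\Theta_j\bigl(\ep\exp\sqrt k\bigr)+o(1).
$$
The series is a Riemann sum, with nodes $\sqrt k+\log\ep$, of the continuous function $\sigma\mapsto\Theta_j(\exp\sigma)$, which is $O(\exp(-|\sigma|))$. The mesh is at most one, and on bounded intervals it tends to zero as $\ep\to0$. We conclude that $\Adj Df$ exists and
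$$
\Adj_{ij}Df=(\mu_f)_{ij}+\pi_i\int_0^\infty\Theta_j(\lambda)\,\frac{d\lambda}\lambda .
$$
Since $n\ge3$, the directions $e_{n-1}$ and $e_n$ are tangent to $F$. Hence each $\pi_i$ is a finite measure carried by the relative boundary of $F$. In particular,
$$
(2L)^n\pi_n=\haus^{n-2}|_{F\cap\{x_{n-1}=1\}}-\haus^{n-2}|_{F\cap\{x_{n-1}=0\}}\ne0 .
$$
By Lemma \ref{l:nonzero}, the singular measure $\Adj Df-\mu_f$ is not zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The negative assertions follow from Theorem \ref{t:example}. For $s=1$ and $p\ge n-2$ we use Theorem \ref{t:moll}(a). Let $s<1$. If $p\le n-1$ and $sp\ge n-2$, then the local boundedness of $f$ gives, on compact sets,
$$
\frac{|f(x)-f(y)|^{n-1}}{|x-y|^{n+(n-2)}}\le C\,\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}},
$$
and so $f\in W^{\frac{n-2}{n-1},n-1}_{\loc}$. If $p>n-1$ and $s>\frac{n-2}{n-1}$, the same conclusion follows from H\"older's inequality. In both cases Theorem \ref{t:moll}(b) applies.
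\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \textit{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Ball} J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \textit{Arch. Rational Mech. Anal.} \textbf{63} (1977), 337--403.

\bibitem{BCL} H. Brezis, J.-M. Coron and E. H. Lieb, Harmonic maps with defects, \textit{Comm. Math. Phys.} \textbf{107} (1986), 649--705.

\bibitem{BN} H. Brezis and H.-M. Nguyen, The Jacobian determinant revisited, \textit{Invent. Math.} \textbf{185} (2011), 17--54.

\bibitem{CDL} S. Conti and C. De Lellis, Some remarks on the theory of elasticity for compressible Neohookean materials, \textit{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{2} (2003), 521--549.

\bibitem{CHM} M. Cs\"ornyei, S. Hencl and J. Mal\'y, Homeomorphisms in the Sobolev space $W^{1,n-1}$, \textit{J. Reine Angew. Math.} \textbf{644} (2010), 221--235.

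\bibitem{DeP} G. De Philippis, Weak notions of Jacobian determinant and relaxation, \textit{ESAIM Control Optim. Calc. Var.} \textbf{18} (2012), 181--207.

\bibitem{DMSS} L. D'Onofrio, J. Mal\'y, C. Sbordone and R. Schiattarella, On $BV$ homeomorphisms, \textit{J. Convex Anal.} \textbf{28} (2021), 549--568.

\bibitem{DS} L. D'Onofrio and R. Schiattarella, On the total variations for the inverse of a $BV$-homeomorphism, \textit{Adv. Calc. Var.} \textbf{6} (2013), 321--338.

\bibitem{Fe} H. Federer, \textit{Geometric measure theory}, Springer, 1969.

\bibitem{FG} I. Fonseca and W. Gangbo, \textit{Degree theory in analysis and applications}, Clarendon Press, 1995.

\bibitem{GO} P. Gladbach and H. Olbermann, Coarea formulae and chain rules for the Jacobian determinant in fractional Sobolev spaces, \textit{J. Funct. Anal.} \textbf{278} (2020), 108312.

\bibitem{H} S. Hencl, Sharpness of the assumptions for the regularity of a homeomorphism, \textit{Michigan Math. J.} \textbf{59} (2010), 667--678.

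\bibitem{HKL} S. Hencl, A. Kauranen and R. Luisto, Weak regularity of the inverse under minimal assumptions, \textit{Arch. Ration. Mech. Anal.} \textbf{238} (2020), 185--213.

\bibitem{HKM} S. Hencl, A. Kauranen and J. Mal\'y, On distributional adjugate and derivative of the inverse, \textit{Ann. Fenn. Math.} \textbf{46} (2021), 21--42.

\bibitem{HK} S. Hencl and P. Koskela, Regularity of the inverse of a planar Sobolev homeomorphism, \textit{Arch. Ration. Mech. Anal.} \textbf{180} (2006), 75--95.

\bibitem{HKO} S. Hencl, P. Koskela and J. Onninen, Homeomorphisms of bounded variation, \textit{Arch. Ration. Mech. Anal.} \textbf{186} (2007), 351--360.

\bibitem{HV} S. Hencl and B. Vejnar, Sobolev homeomorphism that cannot be approximated by diffeomorphisms in $W^{1,1}$, \textit{Arch. Ration. Mech. Anal.} \textbf{219} (2016), 183--202.

\bibitem{Mi} J. Milnor, \textit{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

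\bibitem{Q} K. Quittnerov\'a, unpublished thesis, as reported in \cite{DMSS} and \cite{HKM}.

\bibitem{W} B. White, Existence of least-area mappings of $N$-dimensional domains, \textit{Ann. of Math. (2)} \textbf{118} (1983), 179--185.

\end{thebibliography}

\end{document}
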